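\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{a}}
\newcommand{\sX}{\mathsf{x}}
\newcommand{\sC}{\mathsf{c}}
\newcommand{\sD}{\mathsf{d}}

\begin{document}

\title{Multicolor Tur\'an densities of the triangle are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multicolor Tur\'an number $\ex_F(H,n)$ is the largest number of edge-disjoint copies of $F$ on $n$ vertices such that no copy of $H$ takes all its edges from different copies of $F$. When $H$ has no homomorphism to $F$, blow-ups of $F$ give $\ex_F(H,n)\ge n^2/v(F)^2-o(n^2)$. Imolay, Karl, Nagy and V\'ali asked for which pairs $(F,H)$ this bound is sharp. We show that no algorithm recognizes these pairs, even if $H$ is fixed to be the triangle.
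\end{abstract}

\maketitle

\section{Introduction}

By the Erd\H{o}s--Stone--Simonovits theorem, the largest number of edges in an $H$-free graph on $n$ vertices is determined, up to $o(n^2)$, by the chromatic number of $H$. In this paper we ask whether a finite rule of this kind exists when the edges are replaced by edge-disjoint copies of another graph.

The following function was introduced by Imolay, Karl, Nagy and V\'ali~\cite{IKNV}. Place edge-disjoint copies of $F$ on $n$ vertices, each in its own color, and call a subgraph \emph{multicolored} if no two of its edges have the same color. Then $\ex_F(H,n)$ is the largest number of copies that can be placed without a multicolored $H$. They proved that $\ex_F(H,n)=\Theta(n^2)$ exactly when $H$ has no homomorphism to $F$. In that case, packing a balanced blow-up of $F$ gives $\ex_F(H,n)\ge n^2/v(F)^2-o(n^2)$, and they posed the problem of determining the pairs $(F,H)$ with
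\begin{equation}\label{eq:sharp}
\ex_F(H,n)=\frac{n^2}{v(F)^2}+o(n^2).
\end{equation}

Kov\'acs and Nagy~\cite{KN} proved \eqref{eq:sharp} for $(C_5,C_3)$. For this pair, Balogh, Liebenau, Mattos and Morrison~\cite{BLMM} sharpened the error term and showed that the extremal graphs are close to blow-ups of $C_5$, and Fang and Yang~\cite{FY} found the exact value for large $n$. Li and Yang~\cite{LY} proved \eqref{eq:sharp} when $F$ is a balanced blow-up of an odd cycle $C_k$ and $H=C_{k-2}$. They also gave a sufficient condition for \eqref{eq:sharp} to fail. Our main result is that the general problem has no effective answer.

\begin{theorem}\label{thm:main}
There is no algorithm which, given a triangle-free graph $F$, decides whether $\ex_F(C_3,n)=n^2/v(F)^2+o(n^2)$.
\end{theorem}

This follows from our second theorem, which ties the optimality of the blow-up to the behavior of an arbitrary machine.

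\begin{theorem}\label{thm:machine}
From a Turing machine $\cM$ one can compute a triangle-free graph $F$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\cM$ halts on the empty tape, then $\ex_F(C_3,n)\ge(1+\delta)n^2/v(F)^2$ for some $\delta>0$ and all large $n$.
\item Otherwise, $\ex_F(C_3,n)=n^2/v(F)^2+o(n^2)$.
\end{enumerate}
\end{theorem}

Say that a triangle-free graph $G$ \emph{beats} $F$ if, for some $\delta>0$ and arbitrarily large $n$, some $n$-vertex blow-up of $G$ contains $(1+\delta)n^2/v(F)^2$ edge-disjoint copies of $F$.

\begin{corollary}\label{cor}
For every computable function $f$ there is a triangle-free graph $F$ which is beaten by some graph, but by no graph with at most $f(v(F))$ vertices. Moreover, if ZFC is consistent, then there is a graph $F$ for which \eqref{eq:sharp} with $H=C_3$ is true but not provable in ZFC.
\end{corollary}

Undecidability is known elsewhere in extremal combinatorics. Hatami and Norine~\cite{HN} proved it for linear inequalities between homomorphism densities; for hypergraph Tur\'an theory see Li and Liu~\cite{LL}. In our setting there are no coefficients or forbidden families in which to write a program. The only constraint is the absence of triangles, and the threshold is prescribed.

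Our proof uses the fact that two vertices with a common neighbor cannot be adjacent, so that they form a wasted pair. We design $F$ so that a packing can improve on the blow-up only by wasting the same pair for two different reasons. Doing so wastes new pairs, which must in turn be shared, and so on. This chain reaction simulates $\cM$, and there is a net gain exactly when it stops.

Section~\ref{sec:weights} restates the problem for weighted graphs. In Section~\ref{sec:partite} we carry out the simulation in a partite setting, where each vertex is confined to a prescribed part. Section~\ref{sec:frame} constructs a graph which will enforce this confinement. Theorem~\ref{thm:machine} is proved in Section~\ref{sec:machine}, and Theorem~\ref{thm:main} and Corollary~\ref{cor} in Section~\ref{sec:final}.

\section{A weighted reformulation}\label{sec:weights}

Let $F$ be a graph with at least one edge and with positive integer vertex weights $w_a$, of total $w(F)$. A \emph{host} is a finite triangle-free graph $G$ with positive real vertex \emph{masses} $\mu(x)$. A pair $xy$ has mass $\mu(x)\mu(y)$, and the mass of a set is the sum of the masses of its elements. A \emph{packing} of $F$ in $G$ is a random homomorphism $\phi\colon F\to G$ such that
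\begin{equation}\label{eq:cap}
\sum_{ab\in E(F)}w_aw_b\,\PP\big(\{\phi(a),\phi(b)\}=\{x,y\}\big)\le\mu(x)\mu(y)\qquad\text{for all }xy\in E(G).
\end{equation}
The left-hand side is the \emph{flow} on $xy$. The \emph{load} that a set $S\se V(F)$ puts on $x$ is $\sum_{a\in S}w_a\PP(\phi(a)=x)$; if no set is named, then $S=V(F)$. Let $\wid(F)$ be the infimum of $\mu(G)$ over all hosts admitting a packing. If $F$ is triangle-free, then the identity map shows that $\wid(F)\le w(F)$.

We need two known results. The triangle removal lemma~\cite{RSz} states that an $n$-vertex graph with $o(n^3)$ triangles becomes triangle-free after deleting $o(n^2)$ edges. The Haxell--R\"odl theorem~\cite{HR} states that the fractional and integral packing numbers of a fixed graph in an $n$-vertex graph differ by $o(n^2)$. They are used in the same way in~\cite{IKNV,LY}.

\begin{lemma}\label{lem:transfer}
Let $\widehat F$ be the blow-up of $F$ with parts of sizes $w_a$. Then $\ex_{\widehat F}(C_3,n)=n^2/\wid(F)^2+o(n^2)$.
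\end{lemma}

\begin{proof}
In an extremal configuration every triangle has two edges of one color, so there are $O(n^2)$ triangles. After deleting $o(n^2)$ copies of $\widehat F$, the remaining $t$ copies have a triangle-free union. If $t>0$, choose one of them at random, and then a random vertex from each of its parts. This is a packing for $\mu\equiv t^{-1/2}$, so $t\le n^2/\wid(F)^2$.

Conversely, given a packing $\phi$, blow up $G$ to $n$ vertices with part sizes asymptotically proportional to $\mu$. Send each vertex in part $a$ of $\widehat F$ to a random vertex in part $\phi(a)$. This map is injective with probability $1-o(1)$, and by \eqref{eq:cap} it uses any given edge with probability at most $(1+o(1))\mu(G)^2/n^2$. So there is a fractional packing of size $(1-o(1))n^2/\mu(G)^2$, and the Haxell--R\"odl theorem applies.
\end{proof}

\section{A partite version of the problem}\label{sec:partite}

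Fix a Turing machine $\cM$. We may assume that it has one tape with cells $1,2,\dots$, that it starts at cell $1$ of a blank tape, and that it never moves off the tape. All implicit constants in this section can be computed from $\cM$.

\subsection{Encoding the machine}
We use a labeled variant of the line graph. Let $Z$ be a finite graph, whose vertices we call \emph{sorts}, with a set $\out(e)\se V(Z)$ for each edge $e$. A \emph{$Z$-graph} is a finite graph $Y$ with a homomorphism to $Z$; for $f\in E(Y)$ we write $\out(f)$ for the set attached to the image of $f$. The \emph{derived} $Z$-graph has a vertex $(f,\gamma)$ of sort $\gamma$ for each $f\in E(Y)$ and $\gamma\in\out(f)$. Two vertices $(f,\gamma)$ and $(f',\gamma')$ are adjacent if $f,f'$ are distinct edges with a common vertex and $\gamma\gamma'\in E(Z)$. Repeating this operation gives the \emph{iterates} of $Y$.

\begin{lemma}\label{lem:system}
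One can compute $Z$ and $\out$, and give each sort a level in $\mathbb Z_6$ and a parity in $\mathbb Z_2$, so that the following hold.
\begin{enumerate}[label=(Z\arabic*)]
\item The ends of each edge $e$ have equal levels and opposite parities. The set $\out(e)$ is nonempty, and its members have the next level and a common parity.
\item Three components of $Z$ are paths $\sX_1\sA\sX_2$ and $\sD_i\sC_i\sD_i'$, for $i=1,2$. We have $\out(\sA\sX_i)=\{\sC_i,\sD_{3-i},\sD'_{3-i}\}$, and no set $\out(e)$ contains $\sA$, $\sX_1$ or $\sX_2$.
\item If $\cM$ does not halt, then every iterate of each path $\sD_i\sC_i\sD_i'$ has an edge.
\item If $\cM$ halts, then the iterates $Y_0,Y_1,\dots$ of $Y_0=\sX_1\sA\sX_2$ are eventually empty, and $\out(f)\cap\out(f')=\emptyset$ for distinct edges $f,f'$ of $Y_n$ with a common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{ordinary} letters are the tape symbols and the pairs (state, tape symbol). There are five more letters $\sharp,*_1,\dots,*_4$. Let $g(a,b,c)$ be the next content of a cell that holds $b$ and has neighbors $a,c$, where each $*_j$ is read as a blank. We put $g(a,\sharp,c)=\sharp$, and $g(a,b,c)=\dagger$, a new symbol, if $b$ carries the halting state. All other values of $g$ are ordinary.

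For $p\in\mathbb Z_4$ and letters $a,b$, take sorts $(l,p,a)$ and $(l,p,\dagger)$ for even $l\in\mathbb Z_6$, and $(l,p,ab)$ for odd $l$. They have level $l$, position $p$ and parity $p\bmod 2$. The edges are as follows.
\begin{itemize}
\item For even $l$, join $(l,p,a)$ to $(l,p+1,b)$, with output $(l+1,p,ab)$. For $l=0$, do so only if $ab$ has one of the forms $oo'$, $\sharp o$, $o{*_1}$, ${*_j}{*_{j+1}}$, ${*_4}\sharp$, where $o,o'$ are ordinary.
\item For odd $l$, join $(l,p-1,ab)$ to $(l,p,bc)$, with output $(l+1,p,g(a,b,c))$. For $l=5$, add the outputs $(0,p+2,*_2)$ and $(0,p,*_4)$ if $c=\sharp$, and the outputs $(0,p,*_1)$ and $(0,p+2,*_3)$ if $b=\sharp$.
\end{itemize}
Consider the word made of $\sharp$, the first three cells of the initial configuration, and ${*_1}{*_2}{*_3}{*_4}$. At level $0$ and positions $0,\dots,7$ modulo $4$, its letters induce an $8$-cycle in $Z$. Now add the path $\sX_1\sA\sX_2$ at level $4$ and the other two paths of (Z2) at level $5$, with alternating parities and with $\sC_1,\sC_2$ of opposite parities. Let $\out(\sC_i\sD_i)$ and $\out(\sC_i\sD_i')$ be the even and the odd sorts of the $8$-cycle. This gives (Z1) and (Z2), and the derived graph of $\sD_i\sC_i\sD_i'$ is the $8$-cycle.

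As long as $\cM$ runs, the further iterates are cycles with consecutive positions, and two derivations perform one step of $\cM$. Every sixth derivation also inserts ${*_1}{*_2}{*_3}{*_4}$ before $\sharp$. The tape thus gains four cells every three steps, so the head never reaches $\sharp$. This proves (Z3).

If $\cM$ halts, then the isolated sort $(l,p,\dagger)$ breaks the cycle into a path. From then on, ignoring isolated vertices, each derivation shortens the path by an edge, and every sixth one inserts at most four. So the path disappears. Since $Y_1$ is the disjoint union of the two paths $\sD_i\sC_i\sD_i'$, the graphs $Y_n$ are eventually empty. In all of them, adjacent edges have outputs of different parities.
\end{proof}

\subsection{The graph \texorpdfstring{$K$}{K}}
The \emph{classes} are the sorts, together with a new class $\pi_e$ for each $e\in E(Z)$. This class has the level of $\out(e)$ and the opposite parity. The \emph{color} of a class is the pair consisting of its level modulo $2$ and its parity, so there are four colors.

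Put $W=8|E(Z)|$. For each edge $e=\alpha\beta$ of $Z$, the weighted graph $K$ has a \emph{module}. It consists of two \emph{inputs} $(e,\alpha),(e,\beta)$ of weight $1$, and \emph{outputs} $(e,\gamma)$ of weight $W$ for $\gamma\in\out(e)\cup\{\pi_e\}$. The second coordinate is the class of the vertex. Each input is joined to each output of its module. Let $w_0$ be the total weight of all modules. In addition, each class has one \emph{base vertex}, of weight $B=50w_0$. Write $k_\alpha$ for the total weight of class $\alpha$. The class $\sA$ consists of its base vertex and the two inputs $a_i=(\sA\sX_i,\sA)$, so $k_\sA=B+2$.

For each edge $e=\alpha\beta$, the pairs of classes $\{\alpha,\beta\}$ and $\{\gamma,\pi_e\}$ with $\gamma\in\out(e)$ are called \emph{links}. The \emph{gap} of such a link is the pair of vertices of module $e$ in its two classes. All vertices of the two classes \emph{take part} in the link, except that $a_{3-i}$ does not take part in $\{\sA,\sX_i\}$. For each link, join every two vertices of different classes that take part in it, except the gap. This completes $K$.

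Module edges change the level by one, while link edges keep the level and change the parity. So a triangle would have two module edges and one link edge. But two vertices of one module in linked classes form a gap. Hence $K$ is triangle-free. Note also that adjacent vertices have different colors.

A packing of $K$ is \emph{partite} if $V(G)$ is partitioned into sets $V_\alpha$ and $\phi$ always maps class $\alpha$ into $V_\alpha$. The next theorem is the main result of this section.

\begin{theorem}\label{thm:partite}
One can compute a constant $C$ from $\cM$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $\cM$ halts, then $K$ has a partite packing with $\mu(V_\sA)<k_\sA$, in which the load on $x$ equals $\mu(x)$ for $x\notin V_\sA$ and is at most $2\mu(x)$ for $x\in V_\sA$. Every edge of its host joins classes of different colors.
\item If $\cM$ does not halt and $\eps\ge0$, then every partite packing with $\mu(V_\alpha)\le(1+\eps)k_\alpha$ for all $\alpha\ne\sA$ satisfies $\mu(V_\sA)\ge k_\sA-C\eps$.
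\end{enumerate}
\end{theorem}

\subsection{The halting case}

\begin{proof}[Proof of Theorem~\ref{thm:partite}(a)]
A \emph{tile} of scale $s$ is a copy of a module in which inputs have mass $s$ and outputs have mass $Ws$. Let $s_0>0$ be small. Take the vertices of all the graphs $Y_n$ in (Z4). For an edge $f$ of $Y_n$ lying over $e\in E(Z)$, add a vertex $(f,\pi_e)$ and form a \emph{working tile} of scale $s_0W^n$, whose inputs are the ends of $f$ and whose outputs are the vertices $(f,\gamma)$. The masses are consistent. For each module, add $100$ disjoint \emph{idle tiles} on new vertices, of a common scale chosen so that the squared scales of all tiles of the module sum to $1$.

Call the vertices defined so far \emph{small}. For small $s_0$ their total mass is at most $11w_0$. Add one \emph{large} vertex to each class; its mass will be fixed later. A \emph{gap pair} is a copy of a gap in a tile. Each gap pair belongs to one tile only. The edges of $G$ are the input--output pairs of the tiles, and all pairs in linked classes other than gap pairs.

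We check that $G$ is triangle-free. As for $K$, a triangle would consist of two tile edges $xy,xy'$ and a link edge $yy'$, and the tile edges would come from different tiles. No vertex is an output of two tiles, so $x$ is a common input, and $y=(f,\gamma)$ and $y'=(f',\gamma')$ for adjacent edges $f,f'$ of some $Y_n$. Since $\out(f)\cap\out(f')=\emptyset$, the link $\{\gamma,\gamma'\}$ is an edge of $Z$. Then $yy'\in E(Y_{n+1})$, so $yy'$ is a gap pair, a contradiction.

We define $\phi$ in two stages. First select at most one working tile, a tile of scale $s$ being selected with probability $s^2$. For every other module, independently select a uniformly random idle tile. Map each module onto its selected tile. Every tile of scale $s$ is now selected with probability $s^2$. Let $\lambda(x)$ be the resulting load on a small vertex $x$, and call $x$ \emph{free} if it forms no gap pair with a vertex of a selected tile. For small $s_0$ we have $\lambda(x)\le\mu(x)/10$, any two small vertices are both free with probability at least $1/2$, and tiles of different modules with scales $s,s'$ are both selected with probability at most $2s^2s'^2$.

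Let $x_0$ be the vertex $\sA$ of $Y_0$, so that $\lambda(x_0)=2s_0^2$. Put
\[t(x_0)=\mu(x_0)-s_0^2\qquad\text{and}\qquad t(x)=\mu(x)-\lambda(x)\quad\text{for other small }x.\]
For each link edge $xy$ between small vertices take a parameter $r_{xy}\in[0,\mu(x)\mu(y)]$. In the second stage we use disjoint events $E_{xy}$ and $E_x$ with
\[\PP(E_{xy})=\frac{r_{xy}}{B^2},\qquad \PP(E_x)=\frac{t(x)}B-\sum_y\frac{r_{xy}}{B^2}\ge0 .\]
Given such an event, the first stage is to have its law conditioned on the one or two named vertices being free. This can be arranged without changing the overall law of the first stage, because the events have total probability at most $11w_0/B<1/2$. On each event, send to each named vertex the base vertex of its class. All other base vertices go to the large vertices. Then $\phi$ is a homomorphism, and the base vertices put load $t(x)$ on $x$.

Let the mass of each large vertex be its load. Now load and mass agree everywhere except at $x_0$, where the load is greater by $s_0^2$. In particular, $\mu(V_\sA)=k_\sA-s_0^2$.

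It remains to secure \eqref{eq:cap}. It holds with equality on tile edges. For a given link, let $\mu'(x)$ be the load put on $x$ by the vertices taking part in it. Then $0.9\mu\le\mu'\le\mu$, and $\mu'=\mu$ at the ends of the gap pairs of this link. On small vertices, $\mu'$ does not depend on $r$. The flow on a link edge $xy$ between small vertices is $r_{xy}+\psi_{xy}(r)$, where $\psi_{xy}$ is continuous and
\[0\le\psi_{xy}(r)\le2\lambda(x)\lambda(y)+2t(x)\lambda(y)+2\lambda(x)t(y)\le\mu(x)\mu(y)/2 .\]
So $r\mapsto\big(\mu'(x)\mu'(y)-\psi_{xy}(r)\big)_{xy}$ maps the box of parameters to itself. By Brouwer's theorem we may take $r$ to be a fixed point.

For a link $\{\alpha,\beta\}$, consider the matrix with entries $\sum w_aw_b\PP(\phi(a)=x,\phi(b)=y)$ for $x\in V_\alpha$ and $y\in V_\beta$. Here the sum is over all $a,b$ taking part, including the gap. This matrix agrees with $(\mu'(x)\mu'(y))$ when $x$ and $y$ are small: on edges by the choice of $r$, and on gap pairs because a tile of scale $s$ has probability $s^2$. The two matrices also have the same row and column sums, so they are equal. Thus every link edge has flow $\mu'(x)\mu'(y)\le\mu(x)\mu(y)$.
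\end{proof}

\subsection{Finding blocks}
For the rest of the section, consider a partite packing as in Theorem~\ref{thm:partite}(b). We may assume that $\eps\le1$. If a link $\{\alpha,\beta\}$ does not contain $\sA$ and has gap $\{a,a'\}$, then the flow between $V_\alpha$ and $V_\beta$ is $k_\alpha k_\beta-w_aw_{a'}$. Hence
\begin{equation}\label{eq:budget}
\text{the non-edges between $V_\alpha$ and $V_\beta$ have mass at most }w_aw_{a'}+O(\eps).
\end{equation}
Our next lemma shows that this forces approximate tiles to exist. Call $e\in E(Z)$ \emph{inner} if $\sA\notin e$.

\begin{lemma}\label{lem:blocks}
For each inner edge $e=\alpha\beta$ there is a finite family of \emph{$e$-blocks} with the following properties. A block has a scale $s>0$ and, for each vertex $a=(e,\gamma)$ of the module, a \emph{port} $P_a\se V_\gamma$.
\begin{enumerate}[label=(\roman*)]
\item We have $0.99w_as\le\mu(P_a)\le1.01w_as$, and the ports $P_a$ of different $e$-blocks are disjoint.
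\item If $ab$ is an edge of the module, then each vertex of $P_a$ is adjacent to at least $9/10$ of the mass of $P_b$.
\item Call a pair in $V_\alpha\times V_\beta$ \emph{covered} if it lies in the product of the input ports of some $e$-block. The uncovered non-edges have mass $O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of the module lie in different classes. Write $V_a$ for the part that receives $a$, and divide the masses in $V_a$ by $w_a$, so that we may take all weights to be $1$. The inputs and the outputs are the two \emph{sides} of the module. Call two vertices \emph{mates} if they form a gap; this relation connects each side. For $x\in V_a$ put $D(x)=\PP(\phi(a)=x)/\mu(x)$, and let $N_b(x)$ and $M_b(x)$ be the sets of neighbors and non-neighbors of $x$ in $V_b$. If $ab$ is an edge, then $\mu(N_b(x))\ge D(x)$ by \eqref{eq:cap}.

For mates $a,a'$ let $\rho_{aa'}=\mu(M_{a'}(\phi(a)))/D(\phi(a))$. By \eqref{eq:budget}, $\EE\rho_{aa'}\le1+O(\eps)$. If $b$ is on the other side, then $N_{a'}(\phi(b))\se M_{a'}(\phi(a))$, as $G$ is triangle-free. So, for a mate $b'$ of $b$,
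\[\rho_{aa'}\ge\frac{D(\phi(b))}{D(\phi(a))},\qquad\rho_{bb'}\ge\frac{D(\phi(a))}{D(\phi(b))},\qquad\rho_{aa'}+\rho_{bb'}\ge2 .\]
Fix a small constant $\tau>0$. Call an outcome of $\phi$ \emph{good} if all these sums are at most $2+\tau^2$. By Markov's inequality this has probability $1-O(\eps)$. In a good outcome, all the numbers $D(\phi(a))$ and $\mu(M_{a'}(\phi(a)))$ agree up to a factor $1+O(\tau)$. So do the numbers $\mu(N_a(\phi(b)))$ for edges $ab$, since they lie between two of these.

An edge of $G$ is \emph{good} if it is the image of a module edge in a good outcome. A vertex $x\in V_a$ with $D(x)>0$ is \emph{good} if $\PP(\phi\text{ is good}\mid\phi(a)=x)\ge1-\tau$. By \eqref{eq:cap}, such a vertex is joined by good edges to all but an $O(\tau)$ fraction of $N_b(x)$, for each $b$ on the other side. An outcome is \emph{fine} if it is good and maps the module to good vertices. This again has probability $1-O(\eps)$.

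For good vertices $x,x'$ on the same side, write $x\sim x'$ if they are joined by good edges to a common vertex $y$, say $y\in V_b$. In that case, for a mate $b'$ of $b$, both $N_{b'}(x)$ and $N_{b'}(x')$ fill all but an $O(\tau)$ fraction of $M_{b'}(y)$. So $x$ and $x'$ are also joined by good edges to a common vertex of $V_{b'}$. Repeating this at most twice, we see that $N_c(x)$ and $N_c(x')$ agree up to an $O(\tau)$ fraction for every $c$ on the side of $b$. For small $\tau$, it follows that $\sim$ is transitive.

Consider the graph formed by the images of module edges in fine outcomes. Its components will be the blocks, and their intersections with the sets $V_a$ the ports. Any two vertices on the same side of a component are related by $\sim$. So $D=(1+O(\tau))s$ throughout the component, for some $s$. Take a fine outcome $\phi$ in the component, mates $a,a'$, and $b$ on the other side. Each vertex of $P_a$ has a common neighbor with $\phi(a')$. Hence $P_a$ lies in $M_a(\phi(a'))$, a set of mass $(1+O(\tau))s$. This set is filled up to mass $O(\tau s)$ by $N_a(\phi(b))$, and therefore by $N_a(y)$ for each $y\in P_b$.

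Thus (i) and (ii) hold once we discard the components in which $\mu(P_a)<0.99s$ for some $a$. In such a component, \eqref{eq:cap} shows that each $y\in P_b$ satisfies $\PP(\phi\text{ is fine}\mid\phi(b)=y)\le0.995$. So the discarded fine outcomes have probability $O(\PP(\phi\text{ is not fine}))=O(\eps)$.

Finally, let $a,a'$ be the inputs and let $b,b'$ be outputs which are mates. If the fine outcomes in a block have probability $p$, then $p\le\mu(P_a)\mu(P_b)$ and $p\le\mu(P_{a'})\mu(P_{b'})$. Hence
\[\mu(P_a)\mu(P_{a'})+\mu(P_b)\mu(P_{b'})\ge2p .\]
Both products count non-edges, and different blocks count different ones. Summing over the blocks and applying \eqref{eq:budget} to the gap $\{b,b'\}$, we find that the covered non-edges have mass at least $1-O(\eps)$. Applying \eqref{eq:budget} to $\{a,a'\}$ now gives (iii).
\end{proof}

\subsection{The non-halting case}
For a vertex $y$ and a class $\gamma$, let $m_\gamma(y)$ be the mass of the non-neighbors of $y$ in $V_\gamma$. The next lemma says that the chain reaction can hardly ever be started.

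\begin{lemma}\label{lem:nostart}
If $\cM$ does not halt, then for $i=1,2$ we have
\[\sum_{y\in V_{\sC_i}}\mu(y)\min\{m_{\sD_i}(y),m_{\sD'_i}(y)\}=O(\eps).\]
\end{lemma}

\begin{proof}
The \emph{size} of a set of blocks is the sum of their squared scales. Call a block \emph{bad} if it has an output port $Q$ such that, for some inner edge, the uncovered non-edges meeting $Q$ have mass at least $\mu(Q)^2/100$. By Lemma~\ref{lem:blocks}(i) and (iii), the bad blocks have size $O(\eps)$.

A block is a \emph{child} of another if one of its input ports contains at least $2/3$ of the mass of an output port of the other, its \emph{parent}. Fix a block of scale $s$. For a given input port and a given module of the parent, the relevant output ports are disjoint. So by (i) the scales of these parents sum to at most $2s/W$. Hence the scales of all parents sum to at most $4|E(Z)|s/W=s/2$. It follows that passing from a set of blocks to the set of their parents divides the size by at least $4$. The bad blocks and all their ancestors therefore have size $O(\eps)$. Call the remaining blocks \emph{safe}. A child of a safe block is safe and has at least twice its scale.

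Suppose that two safe blocks have a common vertex $x$ in their input ports, and have output ports $Q\se V_\gamma$ and $Q'\se V_{\gamma'}$ with $\gamma\gamma'\in E(Z)$. We claim that the input ports of some $\gamma\gamma'$-block contain at least $2/3$ of $Q$ and of $Q'$. By (ii), the pairs of neighbors of $x$ make up at least $0.81$ of $Q\times Q'$, and they are non-edges. As neither block is bad, at least $0.8$ of $Q\times Q'$ is covered. Let the $j$th $\gamma\gamma'$-block contain fractions $r_j$ of $Q$ and $r'_j$ of $Q'$. Then $\sum r_j\le1$, $\sum r_j'\le1$ and $\sum r_jr_j'\ge0.8$. So $r_j\ge0.8$ for some $j$, and then $0.8\le r_j'+0.2(1-r_j')$ gives $r_j'\ge3/4$. This proves the claim.

A \emph{realization} of a $Z$-graph assigns a safe $e$-block to each edge lying over $e$, so that for two edges with a common vertex the corresponding input ports meet. Given a realization, associate with each vertex $(f,\gamma)$ of the derived graph the output port in $V_\gamma$ of the block of $f$. To each edge of the derived graph assign the child given by the claim. Two subsets of a port which each have $2/3$ of its mass meet. So this is a realization of the derived graph, and its least scale is at least twice as large. There are finitely many blocks, so by (Z3) the path $\sD_i\sC_i\sD_i'$ has no realization.

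Thus for every $y\in V_{\sC_i}$ there is $\gamma\in\{\sD_i,\sD_i'\}$ such that $y$ lies in no safe $\sC_i\gamma$-block. Each non-edge from $y$ to $V_\gamma$ is then uncovered, or covered by a block that is not safe. All such pairs together have mass $O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partite}(b)]
For $x\in V_\sA$, let $u_0,u_1,u_2$ be the loads put on $x$ by the base vertex, by $a_1$ and by $a_2$. Put $v_i=\mu(x)m_{\sX_i}(x)$. Counting the pairs between $x$ and $V_{\sX_i}$ gives
\begin{equation}\label{eq:column}
(B+1)u_0+\max_{i=1,2}(Bu_i+v_i)\le(1+\eps)(B+1)\mu(x).
\end{equation}

Let $o_i=(\sA\sX_i,\sC_i)$ and $p(y)=\PP(\phi(o_i)=y)$. Suppose that $(\phi(a_i),\phi(o_i))=(x,y)$ with positive probability. Then neighbors of $y$ are non-neighbors of $x$, and vice versa. So \eqref{eq:cap} gives
\[m_{\sX_i}(x)\ge\frac{Wp(y)}{\mu(y)},\qquad m_{\pi_{\sA\sX_i}}(y)\ge\frac{Wu_i}{\mu(x)},\qquad\min\{m_{\sD_i}(y),m_{\sD_i'}(y)\}\ge\frac{Wu_{3-i}}{\mu(x)} .\]
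The first two bounds yield $u_i/v_i\le\mu(y)m_{\pi_{\sA\sX_i}}(y)/(W^2p(y))$, and the first and third bound $u_{3-i}/v_i$ in the same way. Take expectations over $(x,y)$, and use \eqref{eq:budget} and Lemma~\ref{lem:nostart}, respectively. With the convention $0/0=0$, we get
\begin{equation}\label{eq:sums}
\sum_{x}\frac{u_i^2}{v_i}\le1+O(\eps)\qquad\text{and}\qquad\sum_x\frac{u_1u_2}{v_i}=O(\eps).
\end{equation}

Put $B'=2(B+2)$. We claim that for every $x$,
\begin{equation}\label{eq:point}
\max_{i}(Bu_i+v_i)\ge\sum_{i=1}^2\Big((B+2)u_i-\frac{u_i^2}{v_i}\Big)-B'^2\sum_{i=1}^2\frac{u_1u_2}{v_i}.
\end{equation}
Say $u_1\ge u_2$. If $v_1\ge B'u_1$, then the left-hand side is at least $(B+2)(u_1+u_2)$. Otherwise $B'^2u_1u_2/v_1\ge(B+2)u_2$, and it suffices to note that $v_1\ge2u_1-u_1^2/v_1$.

Now sum \eqref{eq:column} over $x$, using \eqref{eq:sums} and \eqref{eq:point}. Since $\sum u_0=B$ and $\sum u_1=\sum u_2=1$, we obtain $(1+\eps)(B+1)\mu(V_\sA)\ge(B+1)(B+2)-O(\eps)$, as required.
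\end{proof}

\section{The structure of iterated Mycielskians}\label{sec:frame}

To make packings partite, we shall attach the classes of $K$ to different maximal independent sets of a much heavier graph. Call a triangle-free graph with positive integer weights $\omega$ \emph{balanced of degree $d$} if distinct vertices have distinct neighborhoods, and every independent set has weight at most $d$, with equality exactly for the neighborhoods of vertices. Every endomorphism of such a graph is an automorphism: if $c\ne c'$ had the same image, then $N(c)\cup N(c')$ would be independent.

Brandt~\cite{Br} used Mycielski's construction to obtain graphs whose neighborhoods are maximum independent sets, and the weights below go back to Larsen, Propp and Ullman~\cite{LPU}. We need several further properties, so we give a full proof.

\begin{lemma}\label{lem:frame}
Given integers $q$ and $t_0$, one can compute $t\ge t_0$ and a connected non-bipartite balanced graph $(\Gamma,\omega)$, of some degree $d$, together with distinct maximal independent sets $T(i,J)$, for $i\in[40]$ and $J\se[t]$ with $|J|\le2$, such that the following hold.
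\begin{enumerate}[label=(\roman*)]
\item We have $4d/5\le\omega(T(i,J))\le10d/11$.
\item Every automorphism preserves $\omega$ and maps each $T(i,J)$ to some $T(i',J)$.
\item Two sets with the same $i$ intersect. If $i,i'\in[4]$ are distinct and $J\cap J'=\emptyset$, then $T(i,J)\cap T(i',J')=\emptyset$.
\item The family $\mathcal C=\{T(i,\emptyset):i\in[4]\}\cup\{T(1,\{j\}):j\in[t]\}$ covers $V(\Gamma)$.
\item If $\omega(S)\le qd$, then $2\sum_{cc'\in E(\Gamma[S])}\omega_c\omega_{c'}\le d\,\omega(S)/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from the Clebsch graph with unit weights. This is the Cayley graph of $\mathbb F_2^4$ with generators $e_1,\dots,e_4$ and $e_5=e_1+\dots+e_4$. The non-neighbors of $0$ are the ten sums $e_i+e_j$, and two of them are adjacent when their index pairs are disjoint. A maximal intersecting family of pairs is a star or a triangle. So the maximal independent sets are the $16$ neighborhoods and the $40$ cosets $T_1,\dots,T_{40}$ of the subspaces $\{0,e_i+e_j,e_j+e_k,e_i+e_k\}$. Thus the graph is balanced of degree $5$. Let $T_1,\dots,T_4$ be the cosets of one subspace.

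Let $\Gamma$ be balanced of degree $d$ and total weight $\Omega$, and put $\rho=d/\Omega$. Its Mycielskian $\Gamma'$ has vertices $u_c,v_c$ for $c\in V(\Gamma)$, and an apex $z$. The edges are $u_cu_{c'}$ and $u_cv_{c'}$ for adjacent $c,c'$, and all $zv_c$. Give $u_c$, $v_c$ and $z$ the weights $(\Omega-d)\omega_c$, $d\omega_c$ and $d^2$. Then $\Gamma'$ is triangle-free, its neighborhoods are distinct and have weight $d'=d\Omega$, and $\rho'=\rho/(1+\rho^2)$.

We check that $\Gamma'$ is balanced. Below, $I$ is independent in $\Gamma$ and $N[I]=I\cup N(I)$. An independent set $\{z\}\cup u_I$ has weight $d^2+(\Omega-d)\omega(I)\le d'$, with equality only for the sets $N(v_c)$. Any other independent set lies in some $u_I\cup v_{V(\Gamma)\setminus N(I)}$, which has weight $d'+\Omega\omega(I)-d\omega(N[I])$. For every $c$ the set $I\cup(N(c)\setminus N[I])$ is independent, so $\omega(I)\le\omega(N(c)\cap N[I])$. Summing with weights $\omega_c$ gives $\Omega\omega(I)\le d\omega(N[I])$. If equality holds, then either $I=\emptyset$ and the set is $N(z)$, or taking $c\in I$ gives $\omega(I)=d$ and the set is some $N(u_{c'})$.

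Apply this construction $t$ times to the Clebsch graph. A maximal independent set $T$ of $\Gamma$ has two lifts, $\{z\}\cup u_T$ and $u_T\cup v_T$, both maximal independent in $\Gamma'$. Obtain $T(i,J)$ from $T_i$ by using the first lift at the steps in $J$ and the second at the other steps. These sets are distinct and satisfy (iii) and (iv). The first lift multiplies $1-\omega(T)/d$ by $1-\rho\ge11/16$, and the second leaves it unchanged. As $\frac15(\frac{11}{16})^2>\frac1{11}$, we get (i).

By induction, each of our graphs has unweighted maximum degree less than half its order, and so the apex is the only vertex of maximum degree in its Mycielskian. An automorphism of $\Gamma'$ therefore fixes $z$, and acts on the vertices $u_c$ and $v_c$ by one and the same automorphism of $\Gamma$. This gives (ii).

For (v), consider the random walk which moves to a neighbor $c'$ with probability $\omega_{c'}/d$. We claim that its nontrivial eigenvalues have absolute value at most $3\sqrt\rho$. This is trivial for $\rho=5/16$. A nontrivial eigenvalue $\lambda$ for $\Gamma$ gives two eigenvalues for $\Gamma'$, and the functions that are constant on the $u_c$ and on the $v_c$ give the remaining three. They are the eigenvalues of
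\[\lambda\begin{pmatrix}1-\rho&\rho\\1-\rho&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1-\rho&\rho&0\\1-\rho&0&\rho\\0&1&0\end{pmatrix}.\]
The former are $\lambda y$ with $y^2-(1-\rho)y=\rho(1-\rho)$, whence $|y|\le1-\rho^2/2\le\sqrt{\rho'/\rho}$. The latter are $1$ and the roots of $y^2+\rho y=\rho(1-\rho)$, for which $|y|\le2\sqrt\rho\le3\sqrt{\rho'}$. This proves the claim. Hence the left-hand side of (v) is at most $(q\rho+3\sqrt\rho)\,d\,\omega(S)$. Since $\rho\to0$ as $t\to\infty$, it suffices to take $t$ large.
\end{proof}

\section{Proof of Theorem~\ref{thm:machine}}\label{sec:machine}

\subsection{The construction}
Let $K$ and $C$ be as in Theorem~\ref{thm:partite}, with $C$ an integer. Put
\[C_1=2(k_\sA+C),\qquad\kappa=\frac1{7C_1},\qquad q=40+\frac9\kappa .\]
Apply Lemma~\ref{lem:frame} with $t_0$ twice the number of classes. We call the sets $T(i,J)$ \emph{types}, and $J$ their \emph{address}. Choose disjoint two-element sets $J_\alpha\se[t]$ for the classes $\alpha\ne\sA$, and identify the four colors with $[4]$. Let $M$ be a large integer, and let $m$ be large in terms of $M$. The weighted graph $F$ consists of the following.
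\begin{itemize}
\item The graph $\Gamma$, with weights $m\omega_c$.
\item The graph $K$, with all weights outside class $\sA$ multiplied by $M$. A vertex of a class $\alpha\ne\sA$ of color $i$ is given the type $T(i,J_\alpha)$.
\item For each $T\in\mathcal C$, two vertices $b_T,b_T'$ of weight $M$ and type $T$. The vertex $b_T$ is joined to all of class $\sA$.
\end{itemize}
Finally, every vertex of type $T$ is joined to all of $T$. The vertices with a type are called \emph{typed}. Adjacent typed vertices have disjoint types by Lemma~\ref{lem:frame}(iii), and class $\sA$ has no neighbors in $\Gamma$. Hence $F$ is triangle-free. The graph in Theorem~\ref{thm:machine} is the blow-up $\widehat F$. By Lemma~\ref{lem:transfer}, we must show that $\wid(F)<w(F)$ if and only if $\cM$ halts.

\begin{proof}[Proof of Theorem~\ref{thm:machine}(a)]
Take the host from Theorem~\ref{thm:partite}(a), and multiply its masses outside $V_\sA$ by $M$. Add $\Gamma$ with masses $m\omega_c$, and join each $V_\alpha$ with $\alpha\neq\sA$ to the type of $\alpha$. For $T\in\mathcal C$ add a vertex of mass $2M$, joined to $T\cup V_\sA$, and map $b_T,b_T'$ to it. Map $\Gamma$ identically. The host is triangle-free for the same reasons as $F$, and the conditions on the loads give \eqref{eq:cap} on the new edges. The total mass is $w(F)-k_\sA+\mu(V_\sA)<w(F)$.
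\end{proof}

From now on, suppose that $\cM$ does not halt and that $\phi$ is a packing of $F$ with $\mu(G)<w(F)$. Constants in $O(\cdot)$ may depend on $K$, $C$ and $\Gamma$, but not on $M$ or $m$. Those in $O_M(\cdot)$ may also depend on $M$, and $o(1)$ stands for $O_M(m^{-1/5})$. All these constants are computable and independent of the packing, so suitable $M$ and $m$ can be computed from $\cM$.

\subsection{The rough structure of the host}
Put $D=md$, $n_0=m\omega(\Gamma)$ and $k=w(F)-n_0=O(M)$. Let $\nu(x)$ be the load put on $x$ by $V(\Gamma)$. The proof of the next lemma starts from a weighted form of the double counting of Kov\'acs and Nagy~\cite{KN}; see also~\cite[Section~5]{BLMM}.

\begin{lemma}\label{lem:rough}
There is a partition of $V(G)$ into a set $X$ and sets $V_c$, for $c\in V(\Gamma)$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Sending $V_c$ to $c$ is a homomorphism $G-X\to\Gamma$, and $\mu(V_c)=m\omega_c+O_M(\sqrt m)$.
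\item We have $X=\{x:\mu(N(x))\le D-m/10\}$ and $\mu(X)=O_M(1)$.
\item For each $x$, the set $I(x)=\{c:\mu(N(x)\cap V_c)\ge m^{4/5}\}$ is independent.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x$, the set $S_\phi(x)=\{c\in V(\Gamma):\phi(c)\in N(x)\}$ is independent. Hence $\df(x):=D-\nu(N(x))=\EE[D-m\omega(S_\phi(x))]\ge0$. By \eqref{eq:cap} we have $D\nu(y)\le\mu(y)\mu(N(y))$, so
\[\sum_x\mu(x)\nu(N(x))=\sum_y\nu(y)\mu(N(y))\ge D\sum_y\frac{\nu(y)^2}{\mu(y)} .\]
Rearranging, we obtain
\[\sum_x\frac{(\mu(x)-\nu(x))^2}{\mu(x)}+\frac1D\sum_x\mu(x)\df(x)\le2(\mu(G)-n_0)\le2k .\]
By the Cauchy--Schwarz inequality, $\sum_x|\mu(x)-\nu(x)|=O_M(\sqrt m)$. So $\mu(N(x))=D-\df(x)+O_M(\sqrt m)$, and the set $X$ defined in (ii) has mass $O_M(1)$.

Fix an outcome $\phi_0$ with $\sum_x\mu(x)(D-m\omega(S_{\phi_0}(x)))\le2kD$, and let $U_c=\{x:S_{\phi_0}(x)=N(c)\}$. As $\Gamma$ is balanced and $\omega$ is integral, the vertices outside $\bigcup U_c$ have mass $O_M(1)$. Non-adjacent vertices of $\Gamma$ have a common neighbor, so sending $U_c$ to $c$ is a homomorphism. With probability $1-O_M(m^{-1/2})$, the map $\phi$ sends $\Gamma$ into $\bigcup U_c$, and hence induces an automorphism. Therefore both $\nu(U_c)$ and $\mu(U_c)$ equal $m\omega_c+O_M(\sqrt m)$. A vertex $x\in U_c$ misses mass at most $\df(x)+O_M(\sqrt m)$ in the sets $U_{c'}$ with $c'\in N(c)$. So the non-edges between adjacent sets $U_c,U_{c'}$ have mass $O_M(m^{3/2})<m^{8/5}$.

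Consequently $\{c:\mu(N(x)\cap U_c)\ge m^{4/5}\}$ is independent for each $x$. If $x\notin X$, then this set has weight more than $d-1$, so it equals some $N(c)$; put $x$ in $V_c$. Such a vertex is adjacent to more than half of each $U_{c'}$ with $c'\in N(c)$. So vertices of $V_c$ and $V_{c''}$ have a common neighbor unless $cc''$ is an edge. Finally, $U_c\setminus X\se V_c$, so $U_c$ and $V_c$ differ by mass $O_M(1)$. This gives (i) and (iii).
\end{proof}

\subsection{Classifying the remaining vertices}
The gain in the halting case can be arbitrarily small, so we cannot afford any additive error. Instead, we bound every error by a small multiple of a parameter $\Delta$ which measures how far the packing is from the intended shape.

Write $R=V(G)\setminus X$, $V_T=\bigcup_{c\in T}V_c$ and $r(x)=\mu(N(x)\cap R)$. Let $X_0=\{x:r(x)\le D/2\}$, a subset of $X$. For each type $T$, let
\[P_T=\{x\in X\setminus X_0:I(x)=T\},\qquad P=\bigcup_TP_T,\qquad X_2=X\setminus(X_0\cup P).\]
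Let $P^J$ be the union of the sets $P_T$ with address $J$.

An outcome of $\phi$ is \emph{regular} if it maps $\Gamma$ into $R$. It then induces an automorphism $\sigma$ of $\Gamma$, and it maps all typed vertices into $X$, since no type lies in a neighborhood. We say that it \emph{places} a vertex of type $T$ if it maps it into $P_{\sigma T}$. It is \emph{proper} if it places all typed vertices. With $\ell=\nu(X)$, we have $\PP(\phi\text{ is not regular})\le\ell/m$.

Let $g_T$ be the load on $P_T$ coming from placed vertices, and $g_0$ the load on $X_0$ coming from typed vertices in regular outcomes. Let $A$ be the set of $x\in X_0$ on which class $\sA$ puts load at least $\kappa\mu(x)$ in proper outcomes, and let $X_1=X_0\setminus A$. Thus $X$ is the disjoint union of $A$, $P$, $X_1$ and $X_2$.

For $S\se X$, let $L(S)$ be the flow that the edges of $\Gamma$ send between $S$ and $R$, and let $L_0$ be the flow that they send inside $X$. Then
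\begin{equation}\label{eq:ell}
D\ell=L(X)+2L_0 .
\end{equation}
Let $e_0$ be the mass of the non-edges between sets $V_c,V_{c'}$ with $cc'\in E(\Gamma)$. Let $e_T$ be the mass of the non-edges between $P_T$ and $V_T$, and $e_1=\sum_Te_T$. Let $e_A$ be the mass of the edges between $A$ and $R$. Put $h_c=\mu(V_c)-m\omega_c$, $h=\sum_ch_c$, $\zeta=\sum_T|\mu(P_T)-g_T|$, and
\[\Delta=\sum_c|h_c|+\ell+\zeta+\mu(X_1)+\mu(X_2)+\frac{e_0+e_1}m .\]

\begin{claim}\label{cl:typed}
We have $k-k_\sA=\sum_Tg_T+g_0+o(\Delta)$, and for each type $T$,
\begin{equation}\label{eq:pool}
\mu(P_T)-g_T\ge1.1\,\frac{L(P_T)+e_T}D-o(\Delta).
\end{equation}
\end{claim}

\begin{proof}
Call an edge from $x\in P\cup X_2$ to $y\in V_c$ \emph{stray} if $c\notin I(x)$. The stray edges at $X_2$ have mass $O(m^{4/5}\mu(X_2))$. If $x\in P$, then $I(x)$ is maximal, so it contains a neighbor $c'$ of $c$, and $y$ misses mass at least $m^{4/5}$ in $V_{c'}$. Such vertices $y$ have mass at most $2e_0m^{-4/5}$. Hence all stray edges together have mass $o(m\Delta)$.

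Suppose that a regular outcome maps a vertex of type $T$ to $x\in P\cup X_2$ without placing it. Then $\sigma T\not\se I(x)$, as $\sigma T$ is maximal, so one of the edges from this vertex to $\Gamma$ is mapped to a stray edge. By \eqref{eq:cap}, the total load arising in this way is $o(\Delta)$. Outcomes that are not regular account for load at most $k\ell/m=o(\Delta)$. This gives the first statement.

Comparing flow and mass between $P_T$ and $R$, we get
\[m\omega(T)g_T+L(P_T)\le\mu(P_T)\mu(V_T)-e_T+o(m\Delta)=m\omega(T)\mu(P_T)-e_T+o(m\Delta).\]
Now \eqref{eq:pool} follows from Lemma~\ref{lem:frame}(i).
\end{proof}

The vertices $b_T$ keep class $\sA$ away from $R$, as the next claim shows.

\begin{claim}\label{cl:A}
We have $e_A=O(m\Delta/M)$ and
\begin{equation}\label{eq:low}
g_0+L(X_0)/D\le\tfrac58\mu(X_1)+O(\Delta/M).
\end{equation}
Moreover, $\phi$ is proper and maps class $\sA$ into $A$, except with probability $\eta\le\kappa\mu(X_1)+O(\Delta/M)$.
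\end{claim}

\begin{proof}
Let $a$ be in class $\sA$. In a proper outcome, $\phi(a)$ is adjacent to each $\phi(b_T)$, and the sets $\sigma T$ with $T\in\mathcal C$ cover $\Gamma$. Hence
\[r(\phi(a))\le\sum_{T\in\mathcal C}\mu\big(V_{\sigma T}\setminus N(\phi(b_T))\big).\]
Applying \eqref{eq:cap} to the edges between $y\in P$ and $R$ gives $\PP(\phi\text{ is proper},\,\phi(b_T)=y)=O(\mu(y)/M)$. Therefore
\begin{equation}\label{eq:ra}
\EE\big[r(\phi(a))\,\mathbf 1_{\phi\text{ proper}}\big]=O(e_1/M)=O(m\Delta/M).
\end{equation}
By the definition of $A$, this bounds $e_A=\sum_{x\in A}\mu(x)r(x)$ as claimed. Comparing flow and mass between $X_0$ and $R$ gives $\frac45Dg_0+L(X_0)\le e_A+D\mu(X_1)/2$, which implies \eqref{eq:low}.

In particular $g_0=O(\Delta)$. So by Claim~\ref{cl:typed}, the typed vertices that are not placed have expected total weight $O(\Delta)$. Each has weight at least $M$, so $\phi$ is proper except with probability $O(\Delta/M)$. By \eqref{eq:ra} and Markov's inequality, the proper outcomes that map a vertex of class $\sA$ outside $X_0$ have probability $O(\Delta/M)$. Those that map one into $X_1$ have probability at most $\kappa\mu(X_1)$.
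\end{proof}

Next we show that the packing cannot save much by placing edges of $\Gamma$ inside $X$.

\begin{claim}\label{cl:inside}
We have $L_0\le L(P)/100+O(m\Delta/M)$.
\end{claim}

\begin{proof}
If $\zeta\ge1$, then $L_0\le\mu(X)^2=o(m\Delta)$. So assume that $\zeta<1$. Automorphisms preserve addresses, so $\mu(P^\emptyset)\le8M+\zeta\le9M$.

Let $P^*$ consist of the vertices, in any $P_T$, which miss mass less than $m/3$ in $V_T$. Two of them with intersecting types have a common neighbor. So by Lemma~\ref{lem:frame}(iii), $P^*$ is a union of $40$ independent sets. Hence in every outcome, the vertices of $\Gamma$ mapped into $P^*$ have $\omega$-weight at most $40d$.

Apply \eqref{eq:cap} to the edges between class $\sA$ and $b_{T(1,\emptyset)}$. It shows that each $x\in A$ has neighbors of mass at least $\kappa M$ in $P^\emptyset$. On the other hand, $\omega(S_\phi(y))\le d$ for each $y\in P^\emptyset$. By double counting, the vertices of $\Gamma$ mapped into $A$ have $\omega$-weight at most $9d/\kappa$.

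Thus Lemma~\ref{lem:frame}(v) applies to the preimage of $P^*\cup A$ in every outcome. Taking expectations, the part $L_0'$ of $L_0$ which lies inside $P^*\cup A$ satisfies
\[2L_0'\le D\nu(P^*\cup A)/100\le(L(P)+e_A+2L_0)/100 .\]
The rest of $X$ has mass $O(\Delta)$, so $L_0-L_0'\le\mu(X)\cdot O(\Delta)=o(m\Delta)$. The claim follows from the bound on $e_A$.
\end{proof}

\subsection{The final count}
Define
\[\Xi=\mu(G)-\mu(A)-\big(w(F)-k_\sA\big).\]

\begin{lemma}\label{lem:excess}
There is $c_0>0$, independent of $M$ and $m$, such that $\Xi\ge c_0\Delta+\mu(X_1)/7$.
\end{lemma}

\begin{proof}
By Claim~\ref{cl:typed},
\[\Xi-h=\sum_T(\mu(P_T)-g_T)+(\mu(X_1)-g_0)+\mu(X_2)+o(\Delta).\]
By \eqref{eq:pool}, the sum over $T$ is at least $\zeta-o(\Delta)$, and also at least $1.1(L(P)+e_1)/D-o(\Delta)$. We average these bounds with weights $1/22$ and $21/22$. For the second term we use \eqref{eq:low}, and for the third we use $L(X_2)\le(D-m/10)\mu(X_2)$. This gives
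\begin{equation}\label{eq:outside}
\Xi-h\ge\frac{L(X)}D+\Pi-O\Big(\frac\Delta M\Big),\quad\text{where}\quad
\Pi=\frac\zeta{22}+\frac{L(P)}{20D}+\frac{e_1}D+\frac{3\mu(X_1)}8+\frac{\mu(X_2)}{10d}.
\end{equation}

The edges of $\Gamma$ have total flow $n_0D/2$. Comparing flow and mass inside $R$, and using $h_c=O_M(\sqrt m)$, we get
\[\frac{n_0D}2-L(X)-L_0\le\sum_{cc'\in E(\Gamma)}\mu(V_c)\mu(V_{c'})-e_0=\frac{n_0D}2+Dh-e_0+o(m\Delta).\]
Together with \eqref{eq:outside} and Claim~\ref{cl:inside}, this yields
\begin{equation}\label{eq:two}
\Xi\ge\frac{e_0}D+\frac45\Pi-O(\Delta/M)\qquad\text{and}\qquad\Xi\ge h_+-O(\Delta/M),
\end{equation}
where $h_+=\max\{h,0\}$.

It remains to bound $\Delta$ by these quantities. By \eqref{eq:ell}, \eqref{eq:low} and Claim~\ref{cl:inside}, we have $\ell=O(\Pi+\Delta/M)$. Since automorphisms preserve weights, the regular outcomes give
\[\mu(V_c)\mu(V_{c'})\ge(1-\ell/m)m^2\omega_c\omega_{c'}\]
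for each edge $cc'$. Writing $y_c=h_c/\omega_c$, we obtain $y_c+y_{c'}\ge-\ell-o(\Delta)$. But $\sum_{cc'\in E(\Gamma)}\omega_c\omega_{c'}(y_c+y_{c'})=dh$, so $|y_c+y_{c'}|=O(h_++\ell)+o(\Delta)$ on every edge. Each vertex of $\Gamma$ lies on an odd closed walk, and an alternating sum along it gives the same bound for $|y_c|$.

Thus $\Delta=O(\Pi+e_0/D+h_+)+O(\Delta/M)$. For large $M$, \eqref{eq:two} now gives $\Xi\ge3c_0\Delta$ for a suitable $c_0>0$. It also gives $\Xi\ge0.3\mu(X_1)-O(\Delta/M)$. Averaging these two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:machine}(b)]
Let $\eta$ be as in Claim~\ref{cl:A}. We first show that
\begin{equation}\label{eq:muA}
\mu(A)\ge k_\sA-C_1(\eta+\zeta/M).
\end{equation}
This is trivial if $\eta>1/2$. Otherwise, condition on the event in Claim~\ref{cl:A} and restrict $\phi$ to $K$. It maps class $\sA$ into $A$, and every other class $\alpha$ into $P^{J_\alpha}$. These sets are disjoint, and $\mu(P^{J_\alpha})\le Mk_\alpha+\zeta$. Divide all their masses by $\sqrt{1-\eta}$, and those outside $A$ also by $M$. We obtain a partite packing of $K$ to which Theorem~\ref{thm:partite}(b) applies with $\eps=\eta+2\zeta/M$. So $\mu(A)\ge\sqrt{1-\eta}\,(k_\sA-C\eps)$, which implies \eqref{eq:muA}.

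By Claim~\ref{cl:A} and the choice of $\kappa$, it follows that $\mu(A)\ge k_\sA-\mu(X_1)/7-O(\Delta/M)$. For large $M$, Lemma~\ref{lem:excess} now gives
\[\mu(G)-w(F)=\Xi+\mu(A)-k_\sA\ge c_0\Delta-O(\Delta/M)\ge0,\]
contrary to our assumption. Hence $\wid(F)=w(F)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Applied to the graphs of Theorem~\ref{thm:machine}, such an algorithm would decide whether a given Turing machine halts on the empty tape. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Give $F$ unit weights. As in the proof of Lemma~\ref{lem:transfer}, $G$ beats $F$ if and only if there are masses with $\mu(G)<v(F)$ that admit a packing of $F$. For given $F$ and $G$ this is a finite system of polynomial inequalities in the masses and probabilities, so it is decidable by Tarski's theorem on the real field. Moreover, \eqref{eq:sharp} fails for $(F,C_3)$ if and only if some graph beats $F$. A computable bound on the order of the smallest such graph would therefore contradict Theorem~\ref{thm:main}.

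For the second statement, apply Theorem~\ref{thm:machine} to a machine which searches for a contradiction in ZFC. For the resulting graph $F$, ZFC proves that \eqref{eq:sharp} with $H=C_3$ is equivalent to the consistency of ZFC. The statement follows from G\"odel's second incompleteness theorem.
\end{proof}

\end{document}
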